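\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\hc}{\widehat{\mathbb C}}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Hausdorff dimension of escaping sets of meromorphic functions with arbitrary singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Formulas for the Hausdorff dimension of the escaping set are known for meromorphic functions whose singular values stay away from infinity. We obtain a formula with no condition on the singular values. If $f$ is any transcendental meromorphic function of order less than $2$, then for almost every M\"obius map $M$ the escaping set of $M\circ f$ has dimension $\delta(f)$, an explicit integrability exponent of the spherical derivative of $f$. No M\"obius map gives a smaller dimension. Moreover, almost every $M\circ f$ is uniformly expanding on the orbits which stay near infinity. The formula fails for every order greater than $2$.
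\end{abstract}

\section{Introduction and main results}

Let $f:\C\to\hc$ be a transcendental meromorphic function. Its \emph{escaping set} $\I(f)$ consists of the points $z$ for which all iterates $f^n(z)$ are defined and tend to $\infty$. We ask which property of $f$ determines the Hausdorff dimension $\dim\I(f)$.

This question has mostly been studied under restrictions on the \emph{singular values}, that is, the critical and asymptotic values. With two singular values the dimension is $1/2$ or $2$ \cite{McM,GK}. Aspenberg and Cui showed that finitely many singular values \cite{AC1}, and in fact four \cite{AC2}, allow every dimension in $[0,2]$. Bergweiler and Cui reduced this number to three \cite{BC}, and Fu and Su treated entire functions \cite{FS}. All these functions belong to the class $\B$, in which the finite singular values form a bounded set. For this class one has the following theorem. The bound is due to Bergweiler and Kotus \cite{BK} and the exact formula to Mayer and Urba\'nski \cite{MU}.

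\begin{thma}
Let $f\in\B$. Suppose that $\infty$ is not an asymptotic value and that the poles $a_j$ have bounded multiplicities $m_j$. Put $m=\limsup m_j$ and write $f(z)\sim(b_j/(z-a_j))^{m_j}$ near $a_j$. Then $\dim\I(f)$ is the infimum of the $t>0$ for which
\[
\sum_{a_j\neq0}\left(\frac{|b_j|}{|a_j|^{1+1/m}}\right)^t<\infty .
\]
If $f$ has finite order $\rho$, then $\dim\I(f)\le 2m\rho/(2+m\rho)$.
\end{thma}

The proof depends on the fact that $f$ is a covering over a punctured neighbourhood of $\infty$. Outside $\B$ there are lower bounds, for instance for regularly growing entire functions \cite{BKa} and for Julia sets \cite{May}. We are not aware of a formula, or of a general upper bound, which allows the singular values to be dense. Some exceptions must be permitted in such a result, since already for $z+1+e^{-z}$ the escaping set contains a half-plane.

We show that it is enough to discard a null set in the family $M\circ f$, where $M$ runs through the M\"obius group with its Haar measure. Write $f^\#=|f'|/(1+|f|^2)$, and let $\|f'(z)\|=(1+|z|^2)f^\#(z)$ be the norm of the derivative in the spherical metric. Define
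\begin{equation}\label{delta}
\delta(f)=\inf\left\{t\in(0,2]:\ \int_{|z|>1}\frac{f^\#(z)^{2-t}}{|z|^{2t}}\,dA(z)<\infty\right\}.
\end{equation}
The condition says that $\|f'\|^{2-t}$ is integrable over the sphere. Hence it holds for all $t\in(\delta(f),2]$, and $\delta(M\circ f)=\delta(f)$.

\begin{theorem}\label{main}
Let $f$ be a transcendental meromorphic function of order $\rho<2$. Then
\[
\dim\I(M\circ f)=\delta(f)\le\frac{2\rho}{2+\rho}
\]
for almost every M\"obius map $M$, and $\dim\I(M\circ f)\ge\delta(f)$ for every $M$.
\end{theorem}

For example, $\delta(e^z)=1/2$, so in the dichotomy for two singular values $1/2$ is the typical dimension and $2$ the exceptional one. If the closure of the set of singular values has zero area, then Theorem A applies to almost every $M\circ f$. The main point of Theorem~\ref{main} is the opposite situation. The critical values of the Riemann zeta function are dense, so none of its M\"obius images is in $\B$. We will see that almost all of them have escaping sets of dimension $1/2$.

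The upper bound comes from a stronger statement about the dynamics near $\infty$. Let $J_S(g)$ be the set of points $z$ with $S\le|g^n(z)|<\infty$ for all $n\ge0$.

\begin{theorem}\label{expanding}
Let $f$ be as in Theorem~\ref{main}. For almost every M\"obius map $M$, the function $g=M\circ f$ satisfies
\[
\lim_{S\to\infty}\ \inf_{z\in J_S(g)}\|g'(z)\|=\infty
\qquad\text{and}\qquad
\lim_{S\to\infty}\dim J_S(g)=\delta(f).
\]
In particular, $\I(g)$ lies in the Julia set, so there is no Baker domain or wandering domain of $g$ in which the iterates tend to $\infty$.
\end{theorem}

For $g\in\B$, the inclusion of $\I(g)$ in the Julia set is a theorem of Eremenko and Lyubich \cite{EL} and Rippon and Stallard \cite{RiS}. The second limit is the eventual dimension of Rempe and Stallard \cite{ReS}, who asked whether it can differ from the dimension of the escaping set. For the functions above the two agree.

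The number $2$ in Theorem~\ref{main} cannot be increased. We do not settle the case $\rho=2$.

\begin{theorem}\label{sharp}
For every $\rho\in(2,\infty)$ there is a meromorphic function $f$ of order $\rho$ such that $\dim\I(M\circ f)<\delta(f)$ for all $M$ near the identity.
\end{theorem}

The proof of the upper bound excludes parameters scale by scale, a scheme which goes back to Jakobson \cite{Jak}, Benedicks and Carleson \cite{BeC} and Rees \cite{Ree}. Here there are infinitely many critical orbits, and we do not follow them individually. Instead we put measures on backward orbits and show that they move slowly with the parameter. The lower bound rests on a quantitative form of Montel's theorem.

\medskip
\noindent\emph{Structure of the article.} Section~\ref{sec2} relates $\delta(f)$ to the distribution of values of $f$ and gives examples. Section~\ref{sec3} contains the parameter exclusion. In Section~\ref{sec4} we estimate the dimension and prove the three theorems.

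\section{The exponent $\delta(f)$}\label{sec2}

We write $D(z,r)$ for open discs, and $C$, $c$ for positive constants which may change from line to line. For standard facts on functions of finite order we refer to \cite{GO}. If $f$ has order $\rho<\rho_1$, then $\int_{|z|\le 2R}(f^\#)^2\,dA\le CR^{\rho_1}$ for $R\ge1$. By H\"older's inequality, the part of the integral in \eqref{delta} over $R\le|z|\le2R$ is at most $CR^{\rho_1(2-t)/2-t}$. Therefore
\begin{equation}\label{holder}
\delta(f)\le\frac{2\rho}{2+\rho}.
\end{equation}
In particular, $\delta(f)<1$ if $\rho<2$.

\medskip
\noindent\emph{A weighted Montel theorem.} For a measure $\nu$ put $\nu^*(z)=\sup_{r>0}r^{-2}\nu(D(z,r))$. The case $\nu=0$ of the next statement is Montel's theorem. The proof is a variant of Zalcman's rescaling argument \cite{Zal}.

\begin{proposition}\label{montel}
Let $0<t<1$ and $p=2-t$, and let $K_1,K_2,K_3\subset\hc$ be disjoint compact sets. There is a constant $C$ with the following property. Let $g$ be nonconstant and meromorphic near the closed unit disc, let $w_i\in K_i$, and let $\nu$ give mass $\min\{1,g^\#(a)^{-t}\}$ to each $a\in D(0,1)$ with $g(a)\in\{w_1,w_2,w_3\}$. Then
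\[
g^\#(z)\le C\left(\frac1{1-|z|}+\nu^*(z)^{1/p}\right)\qquad\text{for }|z|<1.
\]
\end{proposition}

\begin{proof}
Denote the expression in brackets by $B(z)$. If the statement fails, there are $g_n$ and $w_{i,n}\to w_i$ for which $L_n=\sup g_n^\#/B_n\to\infty$. Choose $z_n$ with $g_n^\#(z_n)\ge L_nB_n(z_n)/2$. Put
\[
s_n=1/g_n^\#(z_n),\qquad h_n(z)=g_n(z_n+s_nz),\qquad m_n(E)=L_n^ps_n^{-t}\nu_n(z_n+s_nE).
\]
Then $s_n\le2(1-|z_n|)/L_n$ and $h_n^\#(0)=1$. Moreover,
\begin{equation}\label{rescale}
m_n(D(0,r))\le4r^2\quad(r>0),\qquad h_n^\#\le4+(m_n^*)^{1/p}\quad\text{on }D(0,L_n/4).
\end{equation}
Fix $q\in(1,p)$. By \eqref{rescale} and the weak type inequality for the maximal function, the maps $h_n$ into the sphere are bounded in $W^{1,q}_{\rm loc}$. A subsequence converges in $L^q_{\rm loc}$ to a map $h\in W^{1,q}_{\rm loc}$. On a segment one has $\|\phi\|_\infty^q\le C\|\phi\|_{L^q}^{q-1}\|\phi\|_{W^{1,q}}$. Integrating over parallel segments and passing to a further subsequence, we find that $h_n\to h$ locally uniformly on almost every horizontal and vertical line.

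Let $\varphi_{i,n}\to\varphi_i$ be rotations of the sphere with $\varphi_{i,n}(w_{i,n})=\infty$, and put $r_n=L_n^{1/8}$. A pole $a\in D(0,r_n)$ of $\varphi_{i,n}\circ h_n$ has $m_n$-mass $L_n^p\min\{s_n^{-t},h_n^\#(a)^{-t}\}$. For large $n$, \eqref{rescale} shows that the minimum is the second term. So these poles are simple, and their residues $b_a$ satisfy $|b_a|=1/h_n^\#(a)$ and
\begin{equation}\label{residues}
\sum_{|a|<r}|b_a|^t\le4L_n^{-p}r^2\qquad(0<r\le r_n).
\end{equation}
Write $\varphi_{i,n}\circ h_n=H_{i,n}+P_{i,n}$, where $P_{i,n}(z)=\sum_{|a|<r_n}b_a/(z-a)$ and $H_{i,n}$ is holomorphic in $D(0,r_n)$. We use the inequality $(\sum x_j)^t\le\sum x_j^t$ twice. First, summing \eqref{residues} over dyadic annuli gives
\[
|P_{i,n}'(0)|\le C(L_n^{-p}r_n^2)^{1/t}\to0.
\]
Second, $\sup_y|P_{i,n}(x+iy)|^t\le\sum|b_a|^t|x-\operatorname{Re}a|^{-t}$, and the right side tends to $0$ in $L^1_{\rm loc}(dx)$. The same holds with $x$ and $y$ exchanged. So along a subsequence, on almost every horizontal and vertical line, $P_{i,n}\to0$ for all $i$ and $h_n\to h$ locally uniformly. Call such lines good.

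Let $Q$ be an open rectangle bounded by good lines. If $w_i\notin h(\partial Q)$, then $H_{i,n}$ converges uniformly on $\partial Q$, hence in $Q$. In this case $h$ agrees on the good lines in $Q$ with a meromorphic function which omits $w_i$. Let $U$ be the union of all rectangles for which this happens for some $i$. We may regard $h$ as meromorphic in $U$.

If $z\notin U$, then $h$ takes all three values $w_i$ on the boundary of almost every square centred at $z$ with sides parallel to the axes. Hence $\int_{D(z,r)}|\nabla h|\,dA\ge cr$ for all $r>0$. As $\nabla h$ is locally integrable, such points form a set of zero one-dimensional Hausdorff measure \cite[\S2.4.3]{EG}. Thus $U$ is connected and contains almost every horizontal and vertical line.

If $h$ is not constant in $U$, then almost every such line misses the countable set $U\cap h^{-1}\{w_1,w_2,w_3\}$. Using large rectangles, we see that $h$ is meromorphic in $\C$ and omits three values, contrary to Picard's theorem. So $h$ is constant in $U$. Choose $i$ with $h\ne w_i$. Then $H_{i,n}$ converges to a constant in a rectangle around $0$, and
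$1=h_n^\#(0)\le|H_{i,n}'(0)|+|P_{i,n}'(0)|\to0$, a contradiction.
\end{proof}

For $R\ge1$ and $w\in\hc$ put
\[
\Sigma_t(R,w)=\sum_{f(z)=w,\ R/2\le|z|\le3R}\min\left\{1,\big(R^2f^\#(z)\big)^{-t}\right\},
\]
where multiplicities are ignored.

\begin{corollary}\label{three}
Let $0<t<t'<1$, and let $K_i$ be as above. For all $R\ge1$ and $w_i\in K_i$,
\[
\int_{R\le|z|\le2R}\frac{f^\#(z)^{2-t'}}{|z|^{2t'}}\,dA\le CR^{t-t'}\Big(1+\sum_{i=1}^3\Sigma_t(R,w_i)\Big).
\]
\end{corollary}

\begin{proof}
Since $2-t'<p$, Proposition~\ref{montel} and the weak type inequality give $\int_{D(0,1/2)}(g^\#)^{2-t'}dA\le C(1+\nu(\C))$. Cover the annulus by a bounded number of discs $D(z_0,R/4)$ centred in it, and apply this to $g(z)=f(z_0+Rz/2)$. Here $\nu(\C)\le2R^t\sum_i\Sigma_t(R,w_i)$.
\end{proof}

\noindent\emph{Examples.} By a change of variables, the series $\sum_{f(z)=w}\|f'(z)\|^{-t}$ converges for almost every $w$ if $\delta(f)<t\le2$. By Corollary~\ref{three}, if it converges for three values $w$ and some $t<1$, then $\delta(f)\le t$. This gives $\delta(e^z)=1/2$ and $\delta(z+1+e^{-z})=1/3$.

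Now let $f$ be the Riemann zeta function. By Voronin's universality theorem \cite{Vor}, its critical values are dense, and for large $R$ the annulus $R\le|z|\le2R$ or one of a bounded number of the preceding dyadic annuli contains a set of area $cR$ on which $f^\#\ge c$. So $\delta(f)\ge1/2$. Outside the strips $|\operatorname{Re}z|\le2$ and $|\operatorname{Im}z|\le1$, the Dirichlet series and the functional equation give $f^\#(z)\le C2^{-|\operatorname{Re}z|}$. The strips meet the annulus in area $O(R)$, and $f$ has order $1$. H\"older's inequality therefore bounds the integral of $(f^\#)^{2-t}$ over the annulus by $R^{1+o(1)}$. Hence $\delta(f)=1/2$.

\section{The parameter exclusion}\label{sec3}

In this section $f$ has order $\rho<2$. We consider the family $f_a=f/(1-af)$, $a\in\C$. In the coordinate $\zeta=1/z$ it becomes
\[
F_a(\zeta)=G(\zeta)-a,\qquad\text{where }G(\zeta)=1/f(1/\zeta),
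\]
and we are concerned with orbits near $0$. Fix $A\ge1$ and numbers $t,\rho_1,\beta,s$ with
\[
\delta(f)<t<s<1,\qquad\rho<\rho_1<2\beta<s(1+\beta).
\]
Note that $\beta<1$. Constants may depend on $f$ and on these numbers.

For $G(\zeta)\ne\infty$, let $V(\zeta,y)$ be the component of $G^{-1}(D(G(\zeta),y))$ which contains $\zeta$. Let $d(\zeta)$ be the supremum of the $y\le1$ for which $G:V(\zeta,y)\to D(G(\zeta),y)$ is a conformal isomorphism, with $d(\zeta)=0$ at critical points. Define the \emph{weight}
\begin{equation}\label{weight}
w(\zeta)=\min\left\{1,\ \frac{100}{|G'(\zeta)|^t}+\frac{100\,|\zeta|^{2\beta}}{d(\zeta)^2}\right\}.
\end{equation}
We will often use that
\begin{equation}\label{small}
w(\zeta)<1\quad\Longrightarrow\quad d(\zeta)>10|\zeta|^\beta\ \text{ and }\ |G'(\zeta)|>100.
\end{equation}

\medskip
\noindent\emph{Rational approximation.} Put $A_k=\{2^{-k-1}\le|\zeta|\le2^{-k}\}$ and $N(k,y)=2^{\rho_1k}+\log(1/y)$. The integer $k$ is always assumed to be large.

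\begin{proposition}\label{rational}
For $0<y\le1$ there is a rational function $g$ of degree at most $CN(k,y)$ such that $|G-g|<y/10$ for $|\zeta|\ge2^{-k-3}$. If $y\le y'\le1$, $\xi\in A_k$ and $d(\xi)<y'$, then the component of $g^{-1}(D(g(\xi),8y'))$ containing $\xi$
\begin{itemize}
\item[(a)] contains $\infty$ or a critical point of $g$, or
\item[(b)] contains no such point, and $|g'(\xi)|\le2^{k+6}y'$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $1/f$ has order less than $\rho_1$, there is $X\in[2^{k+5},2^{k+6}]$ such that $\log|1/f|\le C2^{\rho_1k}$ on $|z|=X$ and $1/f$ has at most $C2^{\rho_1k}$ poles in $D(0,X)$. In this disc $1/f$ is the sum of its principal parts and its Cauchy integral over $|z|=X$. Replace the integral by its Taylor polynomial of degree $n$. On $|z|\le X/4$ the error is at most $4^{-n}\exp(C2^{\rho_1k})$. This gives $g$.

Suppose that (a) and (b) both fail. Then $g$ has a holomorphic inverse branch $\psi$ on $D(g(\xi),8y')$ with $\psi(g(\xi))=\xi$. By Koebe's theorem, $|\psi-\xi|\le16y'/|g'(\xi)|\le2^{-k-2}$ on $D(g(\xi),4y')$. On this disc $G\circ\psi$ differs from the identity by less than $y'/10$. Rouch\'e's theorem gives $d(\xi)\ge y'$.
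\end{proof}

By the Riemann--Hurwitz formula, a component of the $g$-preimage of a disc which has degree $n$ contains at least $n-1$ critical points, counted with multiplicity. We use this in the next two proofs.

\begin{proposition}\label{integral}
There is $\kappa>0$ such that
\[
\int_{A_k\cap\{|G|\le A+5\}}w\,|G'|^2\,dA\le C2^{-\kappa k}.
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{sheets}
\int_{A_k\cap\{d<y\}}|G'|^2\,dA\le CN(k,y)\,y^2\qquad(0<y\le1).
\end{equation}
Apply Proposition~\ref{rational} with $y'=y$. On $A_k$ we have $|G'-g'|\le C2^ky$, so we may replace $G'$ by $g'$. The points of type (b) contribute at most $Cy^2$. A point of type (a) lies in a component of $g^{-1}(D(u,10y))$, for some $u\in y\mathbb Z[i]$, which contains $\infty$ or a critical point. The degrees of all these components add up to at most $C\deg g$. This proves \eqref{sheets}.

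Now split the domain of integration into the sets where $d<2^{-k}$, where $2^{-l-1}\le d<2^{-l}$ with $0\le l<k$, and where $d=1$. On the last set $\int|G'|^2dA\le C2^{\rho_1k}$. Together with \eqref{sheets}, this shows that the integral of $\min\{1,100|\zeta|^{2\beta}/d^2\}|G'|^2$ is at most $Ck2^{(\rho_1-2\beta)k}$. Finally, for $\delta(f)<t_0<t$ the function $|G'|^{2-t_0}$ is integrable on $\{|\zeta|<1,\ |G|\le A+5\}$. By H\"older's inequality the integral of $|G'|^{2-t}$ also decays exponentially in $k$.
\end{proof}

\noindent\emph{Scales.} We may assume that $\kappa\le s(1+\beta)-2\beta$. Choose $0<\gamma<\min\{1-s,\kappa/2\}$, and then any $\eta$ such that $1/\eta$ is an integer and $\eta^{-\gamma}\ge2000$. Finally let $\varepsilon>0$ be small, depending on all previous choices. Constants $C_\eta$ may depend on $\eta$, but no constant depends on $\varepsilon$. The \emph{scales} are the numbers $R_j=\eta^{j-1}\varepsilon$, $j\ge0$. In the rest of this section, $R$ is a scale and $r=\eta R$ is the next one.

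A point $\zeta$ with $G(\zeta)\neq\infty$ is \emph{active} at scale $R$ if $\eta R\le|\zeta|<\varepsilon$. It is \emph{fast} at scale $R$ if
\[
V(\zeta,3R)\subset D(\zeta,\eta R/100).
\]
If both hold, then $G:V(\zeta,3R)\to D(G(\zeta),3R)$ is proper. Let $Z_R$ be the set of values $G(\xi)$ for which $\xi$ is active but not fast at some scale $R'\ge R$. No point is active at scale $R_0$, so $Z_{R_0}=\emptyset$.

\begin{proposition}\label{count}
The set $Z_r\setminus Z_R$ can be covered by at most $C_\eta r^{-1}\log(1/r)$ discs of radius $10r$.
\end{proposition}

\begin{proof}
A point of this set is $G(\xi)$, where $\xi$ is active but not fast at scale $r$. We claim that
\begin{equation}\label{new}
|\xi|<r\quad\text{or}\quad d(\xi)<3R.
\end{equation}
Otherwise $\xi$ is active at scale $R$, and hence fast at that scale. The Schwarz lemma, applied to the inverse branch on $D(G(\xi),3R)$, would then make $\xi$ fast at scale $r$.

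Fix $k$, and let $\xi_1,\dots,\xi_m\in A_k$ be such points whose values $u_j=G(\xi_j)$ are $10r$-separated. Put $N=N(k,r)$ and $h=\eta r/100\le|\xi_j|/100$. Take $g$ from Proposition~\ref{rational} with $y=r$. Let $U_j$ be the component of $g^{-1}(D(u_j,5r))$ containing $\xi_j$, let $n_j$ be its degree, and let $\alpha_j$ be the area of $U_j\cap D(\xi_j,h)$. The $U_j$ are disjoint, so
\[
\sum\alpha_j\le C4^{-k},\qquad\sum n_j\le m+CN.
\]
Since $\xi_j$ is not fast, there is a curve from $\xi_j$ to $\partial D(\xi_j,h)$ on which $|g-u_j|<4r$. So each circle about $\xi_j$ of radius less than $h$ either lies in $U_j$, or contains an arc in $U_j$ whose $g$-image has length at least $r$. If the first case holds for half of the radii, then $\alpha_j\ge ch^2$. Otherwise
\[
\frac{hr}2\le\int_{U_j\cap D(\xi_j,h)}|g'|\,dA\le(25\pi r^2n_j\alpha_j)^{1/2}.
\]
In both cases $h\le C(n_j\alpha_j)^{1/2}$. The Cauchy--Schwarz inequality gives
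\begin{equation}\label{la}
m\le C_\eta\,2^{-k}r^{-1}(m+N)^{1/2}.
\end{equation}

Next we show that $m\le C_\eta N$. If $2^{-k-1}<r$, this follows from \eqref{la}. Otherwise $d(\xi_j)<3R$ for all $j$ by \eqref{new}, and we apply Proposition~\ref{rational} with $y'=3R$. For $\xi_j$ of type (a), $u_j$ lies within $9y'$ of $g(\infty)$ or of a critical value of $g$. There are at most $C_\eta N$ such $j$. For $\xi_j$ of type (b), Koebe's one quarter theorem shows that $|G-u_j|<9y'$ on $D(\xi_j,2^{-k-5})$. There are at most $C_\eta$ such $j$.

Now \eqref{la} gives $m\le C_\eta r^{-1}2^{-k}N(k,r)^{1/2}$. Since $\rho_1<2$, we may sum over $k$.
\end{proof}

\noindent\emph{Chains and measures.} Let $T$ consist of $0$ and, for each $k$, a maximal $2^{-(k+3)(1+\beta)}$-separated subset of $A_k\cap D(0,\varepsilon)$. Let $\tau$ be the measure with mass $1$ at $0$ and mass $|\xi|^{s(1+\beta)}$ at every other $\xi\in T$. Since $T\cap A_k$ has at most $C4^{\beta k}$ points,
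\begin{equation}\label{tauup}
\tau(D(0,y))\le1+Cy^\kappa\quad(y>0),\qquad\tau(\C)\le2.
\end{equation}
For $|\zeta|<\varepsilon$ and $0<y\le1$ we also have
\begin{equation}\label{taulow}
\tau(D(\zeta,y))\ge c_0y^s\qquad\text{if }y\ge|\zeta|^{1+\beta}\text{ or }\zeta\in T.
\end{equation}
Indeed, for $y>|\zeta|$ the disc contains $0$. For $|\zeta|^{1+\beta}\le y\le|\zeta|$ it contains at least $c(y/|\zeta|^{1+\beta})^2$ atoms of mass at least $c|\zeta|^{s(1+\beta)}$. For smaller $y$ we use the atom at $\zeta$.

An \emph{$(a,R)$-chain} of length $n\ge0$ is a sequence $\zeta_0,\dots,\zeta_n$ such that $\zeta_n\in T$ and, for $i<n$, the point $\zeta_i$ is active at scale $R$ and $F_a(\zeta_i)=\zeta_{i+1}$. Preimages, and hence chains, are always counted with multiplicity. Let $\Lambda_{a,R}\subset D(0,\varepsilon)$ be the set of starting points $\zeta_0$ of these chains.

We enlarge the weights slightly, to make them insensitive to perturbations. Let $B(\zeta,R)$ be the component containing $\zeta$ of
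\[
\{\xi:\ |\xi-\zeta|<\eta R/50,\ |G(\xi)-G(\zeta)|<10R\},
\]
and let $w_R(\zeta)$ be the supremum of $w$ on $B(\zeta,R)$. Define the measure $\mu_{a,R}$ by letting each $(a,R)$-chain contribute the mass
\[
w_R(\zeta_0)\cdots w_R(\zeta_{n-1})\,\tau(\{\zeta_n\})
\]
at $\zeta_0$. Thus $\mu_{a,R_0}=\tau$. Put
\[
\G_0=\{a:\ |a|\le A,\ |F_a|\ge7R_0\text{ on the circle }|\zeta|=\varepsilon\}.
\]
We call $a\in\G_0$ \emph{safe} at scale $R$ if $\dist(a+\Lambda_{a,R},Z_R)\ge3R$.

\begin{proposition}\label{shadow}
Let $a'$ be safe at scale $R$, and let $|a-a'|\le R$.
\begin{itemize}
\item[(i)] Suppose that $2r\le|\zeta|<\varepsilon$ and $|F_a(\zeta)-\xi'|\le R$ for some $\xi'\in\Lambda_{a',R}$. Then $\zeta$ is fast at scale $R$, and $V(\zeta,3R)$ contains as many solutions of $F_{a'}=\xi'$ as of $F_a=F_a(\zeta)$. Every $\zeta'\in V(\zeta,3R)$ is active at scale $R$ and satisfies $w_r(\zeta)\le w_R(\zeta')$.
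\item[(ii)] We have $\Lambda_{a,r}\subset\Lambda_{a',R}+D(0,2r)$. With $b=\mu_{a,r}(D(0,2r))$, every function $\phi\ge0$ satisfies
\begin{equation}\label{compare}
\int\phi\,d\mu_{a,r}\le b\int\sup_{D(\zeta,2r)}\phi\ d\mu_{a',R}(\zeta).
\end{equation}
This remains true if $\mu_{a,r}$ is replaced, also in the definition of $b$, by its part coming from chains of length at most $n$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The value $G(\zeta)$ is within $2R$ of $a'+\xi'$, so it is not in $Z_R$. Hence $\zeta$ is fast, and $G$ maps $V=V(\zeta,3R)$ properly onto a disc containing both values. On $V$ we have $|F_{a'}|<5R+\varepsilon<7R_0$, so $V$ does not meet the circle $|\zeta|=\varepsilon$. Since also $V\subset D(\zeta,r/100)$, its points are active. Finally, the connected set $V\cup B(\zeta,r)$ lies in $B(\zeta',R)$.

(ii) Let $\xi'\in T$ and $|\xi-\xi'|\le R$. Consider the $F_a$-orbits $\zeta_0,\dots,\zeta_n=\xi$ with $2r\le|\zeta_i|<\varepsilon$ for $i<n$. Apply (i) backwards from $i=n-1$, matching the solutions within each component $V$. This maps these orbits injectively to $(a',R)$-chains $\zeta_0',\dots,\zeta_n'=\xi'$ with $|\zeta_i-\zeta_i'|<r$ and $w_r(\zeta_i)\le w_R(\zeta_i')$ for $i<n$.

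For an $(a,r)$-chain which never enters $D(0,2r)$, use this with $\xi'=\xi$ equal to its last point. Cut any other chain at its first point $\xi$ in $D(0,2r)$, and apply the construction to the initial part with $\xi'=0$. The possible final parts have total mass at most $b$, and $b\ge1$. In both cases $|\zeta_0-\zeta_0'|<2r$, and the two cases produce chains with different last points. This proves (ii).
\end{proof}

The next estimate is the reason for the set $T$ and for the second term in \eqref{weight}.

\begin{proposition}\label{lowermass}
If $a$ is safe at scale $R$ and $\zeta_0\in\Lambda_{a,R}$, then $\mu_{a,R}(D(\zeta_0,y))\ge c_0y^s$ for $R\le y\le1$.
\end{proposition}

\begin{proof}
We use induction on the length $n$ of a chain starting at $\zeta_0$. Since $\mu_{a,R}\ge\tau$, by \eqref{taulow} we may assume that $n\ge1$ and $y<|\zeta_0|^{1+\beta}$. We claim that there is $y'\in[y,1]$ such that $V=V(\zeta_0,y')$ satisfies
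\begin{equation}\label{step}
V\subset D(\zeta_0,y)\qquad\text{and}\qquad w\ge(y/y')^s\ \text{ on }V.
\end{equation}

Let $R'$ be the scale with $3\eta R'\le y<3R'$. Then $R'\ge R$, and $\zeta_0$ is active at scale $R'$. As $G(\zeta_0)\notin Z_R$, it is also fast. So $V(\zeta_0,y)\subset D(\zeta_0,y)$. If $w=1$ on $V(\zeta_0,y)$, take $y'=y$.

Otherwise, \eqref{small} and Koebe's theorem give $d:=d(\zeta_0)\ge2y$ and $\lambda:=|G'(\zeta_0)|\ge4$. Take $y'=\min\{\lambda y/4,d/2\}$. By Koebe's theorem, $V\subset D(\zeta_0,4y'/\lambda)\subset D(\zeta_0,y)$. For $\xi\in V$ we have $|G'(\xi)|\le7\lambda$, $d(\xi)\le2d$ and $|\xi|\ge|\zeta_0|/2$. Now \eqref{step} follows from
\[
\Big(\frac4\lambda\Big)^s\le\frac{100}{(7\lambda)^t},\qquad
\Big(\frac{2y}d\Big)^s\le\frac{2|\zeta_0|^{2\beta}}{d^2}\le\frac{100(|\zeta_0|/2)^{2\beta}}{(2d)^2}.
\]

The map $F_a:V\to D(\zeta_1,y')$ is proper. The segment from $\zeta_1$ to any point of $D(\zeta_1,y')\cap D(0,\varepsilon)$ has a lift starting at $\zeta_0$. This lift cannot meet $|\zeta|=\varepsilon$, since $a\in\G_0$. Its endpoint has modulus at least $|\zeta_0|/2\ge R$ and is therefore active. So every chain starting in $D(\zeta_1,y')$ can be extended backwards into $V$, and
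\[
\mu_{a,R}(D(\zeta_0,y))\ge(y/y')^s\mu_{a,R}(D(\zeta_1,y'))\ge c_0y^s.\qedhere
\]
\end{proof}

\noindent\emph{Good parameters.} For $v\in\C$, let $\Omega_r(v)$ be the sum of $w_r(\xi)$ over the solutions of $G(\xi)=v$ in $D(0,2r)$ which are active and fast at scale $r$. Suppose that $\G_j$ has been defined, and let $R=R_j$. Let $\G_{j+1}$ be the set of $a\in\G_j$ such that
\begin{gather}
\dist(a+\Lambda_{a,R},\,Z_r\setminus Z_R)\ge2R,\label{ex1}\\
\Theta(a):=\int\sup_{D(a+\zeta,R)}\Omega_r\ d\mu_{a,R}(\zeta)\le R^{\kappa/2}.\label{ex2}
\end{gather}

\begin{proposition}\label{good}
Every $a\in\G_j$ is safe at scale $R_j$ and satisfies $\mu_{a,R_j}(\C)\le4$. For $a\in\G_{j+1}$ and $R=R_j$, the number $b$ in \eqref{compare} is at most $2$.
\end{proposition}

\begin{proof}
The first assertion holds for $j=0$. Suppose that it holds for $j$, and let $a\in\G_{j+1}$. We apply Proposition~\ref{shadow}(ii) with $a'=a$. The inclusion there, safety at scale $R$ and \eqref{ex1} show that $a$ is safe at scale $r$. So the starting point of every $(a,r)$-chain of positive length is fast at scale $r$.

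Let $\mu^n$ be the part of $\mu_{a,r}$ coming from chains of length at most $n$. It is a finite measure, since $G$ has bounded valence on the active points. Put $b_n=\mu^n(D(0,2r))$. By \eqref{tauup} and \eqref{compare},
\[
b_n\le1+Cr^\kappa+\int\Omega_r(a+\zeta)\,d\mu^n(\zeta)\le1+Cr^\kappa+b_n\Theta(a).
\]
Hence $b\le1+CR^{\kappa/2}\le2$ by \eqref{ex2}. Taking $\phi=1$ in \eqref{compare} at each step, we obtain $\mu_{a,r}(\C)\le2\prod_{i\le j}(1+CR_i^{\kappa/2})\le4$.
\end{proof}

\begin{proposition}\label{area}
The outer area of $\{|a|\le A\}\setminus\bigcap_j\G_j$ tends to $0$ along a suitable sequence $\varepsilon\to0$.
\end{proposition}

\begin{proof}
Let $\ell(\varepsilon)$ be the spherical length of the $G$-image of the circle $|\zeta|=\varepsilon$. Since $\delta(f)<1$, we have $\int_0^1\ell(\varepsilon)\,d\varepsilon<\infty$. So $\varepsilon\ell(\varepsilon)\to0$ along a sequence. The area of $\{|a|\le A\}\setminus\G_0$ is at most $C(R_0\ell(\varepsilon)+R_0^2)$, which tends to $0$ along this sequence.

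Let $\mathcal Q_j$ be the standard grid of half-open squares of side $R_j/2$. These grids are nested. For $u\in\C$ put
\[
S_j(u)=\sum_{Q\in\mathcal Q_j}\ \sup_{a\in Q\cap\G_j}\mu_{a,R_j}\big(D(u-a,4R_j)\big),
\]
where an empty supremum is $0$. We claim that
\begin{equation}\label{density}
S_j(u)\le2000^{j+1}\le2000\,R_j^{-\gamma}.
\end{equation}
For $j=0$, at most $22^2$ squares contribute, each at most $2$. For the inductive step let $R=R_j$, $Q\in\mathcal Q_j$ and $a'\in Q\cap\G_j$. In each square $Q'\in\mathcal Q_{j+1}$ contained in $Q$ which meets $\G_{j+1}$, choose any $a\in Q'\cap\G_{j+1}$. By \eqref{compare} and Proposition~\ref{good},
\[
\mu_{a,r}(D(u-a,4r))\le2\mu_{a',R}(D(u-a,6r)).
\]
The discs on the right lie in $D(u-a',4R)$, and no point belongs to more than $26^2$ of them. Hence $S_{j+1}(u)\le2000\,S_j(u)$, which proves \eqref{density}.

Suppose that $a\in\G_j$ violates \eqref{ex1}. Then $|a+\zeta-u|<3R$ for some $\zeta\in\Lambda_{a,R}$ and the centre $u$ of one of the discs in Proposition~\ref{count}. Proposition~\ref{lowermass} gives $\mu_{a,R}(D(u-a,4R))\ge c_0R^s$. By \eqref{density}, for each $u$ this happens in at most $CR^{-s-\gamma}$ squares of $\mathcal Q_j$. So these parameters have outer area at most $C_\eta R^{1-s-\gamma}\log(1/R)$.

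We turn to \eqref{ex2}. Let $\xi$ occur in the sum $\Omega_r(v)$, and let $\xi'\in V(\xi,3r)$. Then $w_r(\xi)\le Cw(\xi')$. This is trivial if $w(\xi')=1$. Otherwise $d(\xi')>10(\eta r/2)^\beta\ge100r$ by \eqref{small}, and it follows from Koebe's theorem, because $B(\xi,r)\subset V(\xi',13r)$. Since $G$ is proper on $V(\xi,3r)$, we conclude that
\[
\Omega_r(v)\le\frac C{r^2}\int_{\{|\zeta|<3r,\ |G-v|<3r\}}w\,|G'|^2\,dA.
\]
Let $u$ run through the points of $R\,\mathbb Z[i]$ with $|u|\le A+2$, and put $\omega(u)=\sup_{D(u,2R)}\Omega_r$. By Proposition~\ref{integral}, $\sum_u\omega(u)\le C_\eta R^{\kappa-2}$. Also $\Theta(a)\le\sum_u\omega(u)\mu_{a,R}(D(u-a,R))$. Hence, by \eqref{density},
\[
\sum_{Q\in\mathcal Q_j}\ \sup_{Q\cap\G_j}\Theta\le C_\eta R^{\kappa-2-\gamma}.
\]
So the parameters violating \eqref{ex2} have outer area at most $C_\eta R^{\kappa/2-\gamma}$. By the choice of $\gamma$, the sum of both bounds over all scales tends to $0$ with $\varepsilon$.
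\end{proof}

\section{Estimate of the dimension}\label{sec4}

Theorems~\ref{main} and~\ref{expanding} follow from the next two statements.

\begin{proposition}\label{upper}
Let $f$ have order less than $2$, and let $\delta(f)<t<1$ and $L>1$. For almost every $a\in\C$ there is $S$ such that $\dim J_S(f_a)\le t$ and $\|f_a'\|\ge L$ on $J_S(f_a)$.
\end{proposition}

\begin{proposition}\label{lower}
Every transcendental meromorphic function $f$ satisfies $\dim\I(f)\ge\min\{1,\delta(f)\}$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{expanding}]
Fix $t$ and $L$. Let $E$ be the set of $M$ such that, for every integer $S$, either $\dim J_S(M\circ f)>t$ or $\|(M\circ f)'\|<L$ somewhere on $J_S(M\circ f)$. By Frostman's lemma, the first alternative says that $J_S(M\circ f)$ carries a probability measure of finite $t'$-energy for some $t'>t$. Thus both alternatives define projections of Borel sets, and $E$ is measurable. Proposition~\ref{upper}, applied to $M_0\circ f$ for each $M_0$, shows that $E$ meets every right coset of the group $\{z\mapsto z/(1-az)\}$ in a null set. By Fubini's theorem $E$ is null.

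Let $t\to\delta(f)$ and $L\to\infty$ along sequences. For almost every $M$, the function $g=M\circ f$ then satisfies the first limit in Theorem~\ref{expanding}, and $\lim_{S\to\infty}\dim J_S(g)\le\delta(f)$. For every $M$ we have $\I(g)\subset\bigcup_ng^{-n}(J_S(g))$. Together with \eqref{holder} and Proposition~\ref{lower}, this gives $\delta(f)\le\dim\I(g)\le\dim J_S(g)$. All assertions on dimension follow. Finally, the first limit shows that $\|(g^n)'\|\to\infty$ on $J_S(g)$ for large $S$. So this set, and hence $\I(g)$, lies in the Julia set.
\end{proof}

\noindent\emph{Upper bound.} We keep the notation of Section~\ref{sec3}.

\begin{proof}[Proof of Proposition~\ref{upper}]
Take $\eta\le1/L$. Since $A$ is arbitrary, by Proposition~\ref{area} it suffices to treat $a\in\bigcap_j\G_j$. Let $X$ be the set of points whose whole $F_a$-orbit lies in $0<|\zeta|<\varepsilon$.

We claim that for every scale $R$, each $\zeta\in X$ is within $R$ of a point of $\Lambda_{a,R}$. This is clear for $R_0$. Suppose that it holds for $R$, and put $r=\eta R$. If $|\zeta|<2r$, then $T$ has a point within $|\zeta|^{1+\beta}\le r$ of $\zeta$. Otherwise we apply the hypothesis to $F_a(\zeta)$. Proposition~\ref{shadow}(i) with $a'=a$ then gives a point of $\Lambda_{a,R}\subset\Lambda_{a,r}$ within $r$ of $\zeta$. This proves the claim.

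Since $a$ is safe at all scales, $G(X)$ meets no $Z_R$. Hence \emph{a point of $X$ is fast at every scale at which it is active}. Letting the scale tend to $0$, we get $|G'|\ge300/\eta$ on $X$. This gives $\|f_a'\|\ge L$ on $J_S(f_a)$ for $S>1/\varepsilon$.

It remains to show that $\dim X\le t$. For a chain $\zeta_0^*,\dots,\zeta_n^*=0$ at any scale, put $W=\prod_{i<n}w(\zeta_i^*)$. Finitely many such chains are $(a,R)$-chains for a common $R$. So $\sum W\le4$ by Proposition~\ref{good}. Hence the points which lie in infinitely many of the closed discs $\overline D(\zeta_0^*,W^{1/t})$ form a set $Y$ of zero $t$-dimensional measure. It suffices to show that every orbit $(\zeta_i)$ in $X$ meets $Y$.

After discarding finitely many terms, there are infinitely many $n$ with $|\zeta_n|\le2\min_{i<n}|\zeta_i|$. Fix such an $n$, and let $R$ be the largest scale at which $\zeta_0,\dots,\zeta_{n-1}$ are all active. Then $|\zeta_n|<2R$. Put $\zeta_n^*=0$. Going backwards, we construct points $\zeta_i^*$ with $F_a(\zeta_i^*)=\zeta_{i+1}^*$, $\eta R/2\le|\zeta_i^*|<\varepsilon$ and
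\begin{equation}\label{pull}
|\zeta_i-\zeta_i^*|\le w(\zeta_i^*)^{1/t}\,y,\qquad\text{where }y=|\zeta_{i+1}-\zeta_{i+1}^*|<2R.
\end{equation}
If $y=0$, take $\zeta_i^*=\zeta_i$. Otherwise let $R'\le R$ be the scale with $3\eta R'\le y<3R'$. The point $\zeta_i$ is fast at this scale. So $V(\zeta_i,3R')$ contains a preimage $\zeta_i^*$ of $\zeta_{i+1}^*$, and $|\zeta_i-\zeta_i^*|<\eta R'/100\le y$. As before, $|\zeta_i^*|<\varepsilon$ because $a\in\G_0$. This proves \eqref{pull} if $w(\zeta_i^*)=1$. If $w(\zeta_i^*)<1$, then $d(\zeta_i^*)\ge100R$ by \eqref{small}. Koebe's theorem gives $|\zeta_i-\zeta_i^*|\le2y/|G'(\zeta_i^*)|$, and \eqref{pull} follows again.

Thus $|\zeta_0-\zeta_0^*|\le W^{1/t}$ for a chain of length $n$. As $n$ is arbitrarily large, $\zeta_0\in Y$.
\end{proof}

\noindent\emph{Lower bound.} As in \cite{May}, we build iterated function systems near poles, and as in \cite{MU} we let the system vary with time to obtain escaping points. Since critical values may be everywhere, the inverse branches have to be selected. The next statement is a horseshoe construction in the spirit of Katok \cite{Kat}. We prove it with the area argument of Briend and Duval \cite{BD}. By $2\Delta$ we denote the disc concentric with $\Delta$ of twice the radius.

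\begin{proposition}\label{horseshoe}
Let $X\subset K\subset\C$ be compact sets, $p\in K\setminus X$ and $t>0$. Let $F$ be holomorphic and nowhere locally constant near a compact neighbourhood $N$ of $X$. Suppose that
\begin{equation}\label{four}
\sum_{v\in X,\ F(v)=u}\min\{1,|F'(v)|^{-t}\}\ge4\qquad\text{for all }u\in K,
\end{equation}
where multiplicities are ignored. Let $Y$ consist of $p$ and the points whose orbit stays in $X$ until it reaches $p$. Then there are a disc $\Delta$ of radius less than $1/4$ centred in $Y$, and finitely many inverse branches $\phi_l:2\Delta\to\Delta$ of an iterate of $F|_N$ with disjoint images, such that $\sum_l\inf_\Delta|\phi_l'|^t>1$.
\end{proposition}

\begin{proof}
Replace $X$ by $X\cap\overline Y$. Then \eqref{four} still holds for $u\in Y$. Now $X$ contains no cycle through a critical point, since points near such a cycle never reach $p$.

Starting at $v_0\in Y$, choose successive preimages $v_1,v_2,\dots$ in $X$ at random, with probabilities proportional to the terms in \eqref{four}. A path of length $n$ has probability at most
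\begin{equation}\label{prob}
4^{-n}\min\{1,|(F^n)'(v_n)|^{-t}\}.
\end{equation}
We claim that for some $\theta>0$, uniformly in $v_0$, $x\in\C$ and $y>0$,
\begin{equation}\label{nonconc}
\mathbb P(|v_n-x|<y)\le C(y^\theta+2^{-n}).
\end{equation}
Given $n_0$, each critical point in $X$ has an open neighbourhood which no orbit in $X$ visits twice within $n_0$ steps. There is $e>0$ such that $F$ is injective on $D(v,e)$ for all $v\in X$ outside these neighbourhoods. Let $\lambda\ge2$ be a Lipschitz constant of $F|_X$, and let $j\le n$ satisfy $2y\lambda^j<e$. All paths ending in $D(x,y)$ stay within $e$ of one of them during the last $j$ steps. Given $v_{n-j}$, they can branch only when this reference path visits one of the neighbourhoods. If $n_0$ is large, there are therefore at most $C2^j$ possibilities, of total probability at most $C2^{-j}$. This proves \eqref{nonconc}.

Put $e_j=2^{-j/2}$ and $y_j=(2+1/j)y_*$, where $y_*$ will be chosen below. Call a path \emph{alive} at time $j$ if the corresponding inverse branch $\psi_j$ of $(F|_N)^j$ exists on $D(v_0,y_j)$. For large $j$, such a path is still alive at time $j+1$ provided that
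\begin{equation}\label{alive}
\psi_j(D(v_0,y_{j+1}))\subset D(v_j,e_j)
\end{equation}
and $D(v_j,e_j)$ contains no critical value of $F|_N$. If \eqref{alive} fails, the image of $\psi_j$ has area at least $ce_j^2j^{-4}$, with $c$ absolute. These images are disjoint subsets of $N$. By \eqref{prob} and \eqref{nonconc}, the probability that a path is alive at time $j$ and violates one of the two conditions is at most $C(j^42^{-j}+e_j^\theta)$. Choose $j_0$ so that the sum of these bounds over $j\ge j_0$ is less than $1/4$.

Let $P$ be the finite set of critical values of $F^{j_0}$ arising from orbit segments in $X$. By \eqref{nonconc} there is $y>0$ such that, for large $n$, the point $v_n$ lies in $Y_0=\{v\in Y:\dist(v,P)\ge y\}$ with probability at least $3/4$. By compactness we can choose $y_*<1/4$ so that every path starting in $Y_0$ is alive at time $j_0$. Thus, for $v_0\in Y_0$ and large $n$, with probability at least $1/2$ the path is alive at time $n$, satisfies \eqref{alive} for $j=n$, and ends in $Y_0$. By \eqref{prob}, these paths satisfy $\sum|\psi_n'(v_0)|^t\ge4^n/2$.

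Cover $Y_0$ by finitely many discs $D(x_i,y_*/2)$ with $x_i\in Y_0$, and put $\Delta_i=D(x_i,y_*)$. For large $n$, each of the above branches at $x_i$ maps $2\Delta_i$ into some $\Delta_{i'}$; assign it to one such $i'$. Let $\Gamma_{ii'}$ be the sum of $\inf_{\Delta_i}|\psi_n'|^t$ over the branches so assigned. By Koebe's theorem, all row sums of the matrix $\Gamma$ are at least $2$ if $n$ is large. So its spectral radius is at least $2$, and some power of $\Gamma$ has a diagonal entry greater than $1$. The corresponding compositions are distinct inverse branches of one iterate on one disc, so their images are disjoint.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
If $f$ has finitely many poles, then it has a direct tract, and so $\I(f)$ has an unbounded component \cite{BRS}. In this case $\dim\I(f)\ge1$. Suppose now that $f$ has infinitely many poles, and let $0<t<t'<\min\{1,\delta(f)\}$.

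Given $S$, choose three disjoint closed discs $K_i$ centred at poles, on which $|z|>S+1$ and $|f|>S$. The integral in \eqref{delta} diverges for $t'$. By Corollary~\ref{three}, for one of the discs, say $K$ with centre $p$, the numbers $\inf_{u\in K}\Sigma_t(2^k,u)$ are unbounded in $k$.

Let $R=2^k$ be large. Every $z$ with $R/2\le|z|\le3R$ has a preimage $v\in\frac12K$ with $|f'(v)|\le CR^2$. If $f(z)\in K$, then $|(f^2)'(v)|\le CR^2f^\#(z)$. So for suitable $k$, condition \eqref{four} holds for $F=f^2$ and
\[
X=\{v\in\tfrac12K:\ R/2\le|f(v)|\le3R,\ f^2(v)\in K\}.
\]
Apply Proposition~\ref{horseshoe} with $N\subset K$. The disc $2\Delta$ and all its intermediate preimages along the branches $\phi_l$ lie in $\{|z|>S\}$. The centre of $\Delta$ is mapped to $\infty$ by an iterate of $f$, along an orbit in $\{|z|>S\}$. Hence on every disc sufficiently far out, this iterate has an inverse branch with values in $\Delta$ whose intermediate images lie in $\{|z|>S\}$.

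Repeat this with $S_1<S_2<\dots\to\infty$. We obtain discs $\Delta_j$, systems $\Phi_j$ of branches with $\sigma_j=\sum_{\phi\in\Phi_j}\inf_{\Delta_j}|\phi'|^t>1$, and connecting branches $\chi_j:2\Delta_{j+1}\to\Delta_j$. Consider the compositions consisting, from left to right, of $n_1$ maps from $\Phi_1$, then $\chi_1$, then $n_2$ maps from $\Phi_2$, then $\chi_2$, and so on. If the $n_j$ are large, the images of the closed discs $\overline{\Delta_j}$ under these compositions are the cylinders of a Cantor set $E\subset\I(f)$. Give $\phi\in\Phi_j$ the probability $\inf_{\Delta_j}|\phi'|^t/\sigma_j$, and let $\mu$ be the resulting measure on $E$. For large $n_j$ it has no atoms.

Let $x_j$ be the centre of $\Delta_j$. A cylinder $\psi(\overline{\Delta_j})$ has measure at most
\[
|\psi'(x_j)|^t\prod_{i<j}\sigma_i^{-n_i}\Big(\inf_{\Delta_{i+1}}|\chi_i'|\Big)^{-t}.
\]
By Koebe's theorem, the sets $\psi(\phi(\overline{\Delta_j}))$, $\phi\in\Phi_j$, are at least $c_j|\psi'(x_j)|$ apart, where $c_j>0$ depends only on $\Phi_j$. Choose $n_{j-1}$ so large that the above product is at most $c_j^t$. For a set $U$ containing at least two points of $E$, the smallest cylinder containing $U\cap E$ then shows that $\mu(U)\le C(\operatorname{diam}U)^t$. Hence $\dim\I(f)\ge t$.
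\end{proof}

\noindent\emph{Order greater than two.} The examples below have very many small residues. Their derivative is large on a region where their values are small, and this region contributes to $\delta(f)$ but not to the escaping set.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $m=\rho/2>1$, and fix $0<k<\min\{1,m-1\}$. Choose a maximal family of disjoint discs $D_a=D(a,d_a)$ with $|a|\ge2$ and $d_a=|a|^{1-m}$. For large $R$, the number of centres in $R\le|a|\le2R$ is comparable to $R^{2m}$. For $0<\theta<1/10$ put
\[
f(z)=\sum_a|a|^{-k}\,\phi\Big(\frac{z-a}{d_a}\Big),\qquad\phi(x)=\frac1{x^3-\theta^3}.
\]
Outside $D_a$, the term with index $a$ has modulus at most $2|a|^{-k}d_a^3/|z-a|^3$. Let $|z|\ge1$, and consider the terms with $z\notin D_a$. Since the discs are disjoint, those with $|z|/2\le|a|\le2|z|$ add up to $O(|z|^{-k})$, and the others to $O(1/|z|)$. So $f$ is meromorphic, $f(z)=O(|z|^{-k})$ outside the discs, and
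\[
f(a+d_ax)=|a|^{-k}\big(\phi(x)+h_a(x)\big)\qquad(|x|<1),
\]
where the $h_a$ are holomorphic and bounded independently of $a$ and $\theta$.

Fix $\theta$ so small that $|\phi'+h_a'|\ge1$ for $2\theta<|x|<3\theta$. Then $f^\#\ge c|a|^{m-k-1}$ on a fixed proportion of each $D_a$. It follows from \eqref{delta} that
\[
\delta(f)\ge\frac{2(m-k)}{m-k+1}.
\]

The zeros of $\phi'+h_a'$ stay away from the poles of $\phi$, so the critical values of $f$ are bounded. The only possible asymptotic value is $0$. The poles are simple, and those in $D_a$ have residues comparable in modulus to $|a|^{1-m-k}$. So Theorem A applies to $f$. For such functions the order is the exponent of convergence of the poles \cite[Section 2]{BK}, which here is $2m=\rho$.

If $M$ is near the identity, then $M^{-1}(\infty)$ is far from the singular values of $f$. So Theorem A also applies to $M\circ f$. By Koebe's theorem, its poles and residues are comparable in modulus to those of $f$. Therefore
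\[
\dim\I(M\circ f)=\frac{2m}{m+k+1}<\frac{2(m-k)}{m-k+1}\le\delta(f),
\]
where the strict inequality is equivalent to $m-k>1$.
\end{proof}

\end{document}
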